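# Localisation of Soft Charges along Light Rays, and an Explicit First Law at Every Angle for Kerr–Newman Black Holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The first law of black hole mechanics has been generalised to each angle on the celestial sphere by transporting soft charges along flux lines. The heat current in that law is defined only implicitly, and we show that the required flux lines do not exist for Kerr black holes with $|a|/M>2\sqrt2/3$. We replace them with light rays. Linearised gravity on Kerr is found to possess a mass aspect which is exactly conserved along each principal null geodesic, despite the twist of the congruence. This leads to a first law at every angle for all Kerr–Newman black holes and for time-dependent perturbations, with a heat current in closed form. For Kerr the current is local on the horizon. Electric charge adds one line integral of the Maxwell field.

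## 1 Introduction

Consider a small perturbation of a stationary black hole in asymptotically flat space. The first law [1,2] ties the change in its mass to changes in quantities measured on the horizon. The mass is only one of infinitely many supertranslation charges, so one may ask for a first law at every angle. Such a law needs two ingredients:

- a map pairing each point of the celestial sphere with a point of the horizon, and
- a current describing the exchange of energy between neighbouring angles.

Every function on the sphere with zero mean is a divergence. Whatever the law adds to the usual one therefore lies in the formulae for the map and the current.

Kirklin [3] proposed a law of this kind. His map follows the flux lines of a conserved 2-form from infinity to the bifurcation surface, and its existence and smoothness are assumed. His current is defined by comparing two such maps. It is non-local, and its evaluation for Kerr–Newman was left open.

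Horizon supertranslation charges were constructed in [4], and in [5] for linearised gravity on Schwarzschild. Pointwise first laws on null surfaces [6,7] involve the data of a single surface, and do not relate them to the Bondi mass aspect. The integrated first law now holds on arbitrary horizon cuts, with a dynamical correction to the entropy [8–10].

The closest precedents for our method concern non-rotating backgrounds. There the linearised constraints on a light cone have a conserved quantity on each generator [11–13], related to the mass aspect function of [14]. For rotating black holes, the radial hierarchy of field equations is known [15–17], and renormalised mass aspects are used in decay estimates [18,19]. We know of no earlier exact conservation law of this type for $a\neq0$.

We have two goals. One is to obtain such a conservation law, (3.3), and use it to localise every linearised supertranslation charge. The other is to derive the first law (4.5) with the explicit current (4.6). It holds for every spin and charge, on a cut of the horizon at any advanced time, and the perturbation need have no symmetry.

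Section 2 sets up the field equations and boundary conditions. The localisation is carried out in Section 3. Section 4 applies it to the horizon and gives examples, and Section 5 discusses the scope of the results.

## 2 Perturbed Kerr–Newman spacetimes

We use signature $(-+++)$, Gaussian units and $G=1$. With $\mathcal Z=\mathcal F+i{*\mathcal F}$, the Einstein–Maxwell equations are

$$R_{ab}=\operatorname{Re}(\mathcal Z_{ac}\bar{\mathcal Z}_b{}^c),\qquad d\mathcal Z=0. \tag{2.1}$$

The coordinates are $(v,r,x^A)$, with $x^A=(\theta,\phi)$. A prime denotes $\partial_r$ and a dot $\partial_v$. The unit sphere has metric $\gamma_{AB}$, area form $\epsilon_{AB}$ and derivative $D_A$. Define

$$p=a\cos\theta,\quad z=r+ip,\quad \Sigma=z\bar z,\quad \alpha_Adx^A=-a\sin^2\theta\,d\phi,\quad \omega=dv+\alpha_Adx^A. \tag{2.2}$$

Then $\alpha^A$ is a Killing vector of $\gamma_{AB}$, and $\epsilon_{AB}\alpha^B=D_Ap$. The twist $F=d\omega$ has components $F_{AB}=-2p\,\epsilon_{AB}$.

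Let $m=\partial_\theta+(i/\sin\theta)\partial_\phi$. A 1-form or trace-free tensor on the sphere written without indices means its $m$ component, so $\alpha=m^A\alpha_A$ and $c=m^Am^Bc_{AB}$. Let $\eth=m^AD_A$, acting before contraction with $m$, and put $E=\eth-\alpha(\partial_v+\partial_r)$. We will repeatedly use

$$m^A\epsilon_A{}^B=-im^B,\qquad Ez=\bar E\bar z=0,\qquad \bar Ez=-2\bar\alpha,\qquad [\partial_r,\bar E]=0. \tag{2.3}$$

For a 1-form $w_A$, the real and imaginary parts of $\bar Ew$ are its divergence and curl, computed with $D_A-\alpha_A(\partial_v+\partial_r)$.

### 2.1 Field equations along light rays

Consider the metrics

$$g=2\omega\,\underline\omega+\sigma_{AB}dx^Adx^B,\qquad \underline\omega=dr+W_Adx^A-\tfrac12V\omega, \tag{2.4}$$

where $V,W_A,\sigma_{AB}$ may depend on all four coordinates. Kerr–Newman in ingoing coordinates is the case

$$V=1-\frac{2Mr-Q^2}{\Sigma},\quad W_A=\alpha_A,\quad \sigma_{AB}=\Sigma\gamma_{AB},\quad \mathcal F=-d\Big(\frac{Qr}{\Sigma}\omega\Big). \tag{2.5}$$

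We take $M>0$ and $M^2\ge a^2+Q^2$, and write $r_+$ for the horizon radius.

The frame dual to $(\underline\omega,\omega,dx^A)$ is

$$\ell=\partial_r,\qquad n=\partial_v+\tfrac12V\partial_r,\qquad E_A=\partial_A-\alpha_A\partial_v-W_A\partial_r. \tag{2.6}$$

In this subsection only, capital indices are moved with $\sigma_{AB}$. Put $\mu=\sqrt{\det\sigma/\det\gamma}$ and $J_A{}^B=\mu\,\epsilon_{AC}\sigma^{CB}$, and define

$$\eta_A=\tfrac12W_A',\qquad \chi_{AB}=\tfrac12(\sigma'_{AB}+F_{AB}),\qquad \underline\chi_{AB}=\tfrac12(n\sigma_{AB}+\underline F_{AB}),$$

where $\underline F_{AB}=2E_{[A}W_{B]}-\frac12VF_{AB}$. The traces of $\chi$ and $\underline\chi$ are $\vartheta=\mu'/\mu$ and $\underline\vartheta=n\log\mu$. Let $\hat\Gamma,\hat\nabla,\hat R$ be built from $\sigma_{AB}$ by the usual formulae, with $E_A$ in place of $\partial_A$.

The commutators are $[\ell,n]=\frac12V'\ell$, $[\ell,E_A]=-2\eta_A\ell$, $[n,E_A]\propto\ell$ and $[E_A,E_B]=-F_{AB}n-\underline F_{AB}\ell$. The Koszul formula then gives

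$$\begin{aligned}
&\nabla_\ell\ell=0,&&\nabla_n\ell=-\tfrac12V'\ell+\eta^AE_A,\\
&\nabla_\ell n=\eta^AE_A,&&\nabla_A\ell=\eta_A\ell+\chi_A{}^BE_B,\\
&\nabla_An=-\eta_An+\underline\chi_A{}^BE_B,&&\nabla_AE_B=\hat\Gamma^C_{AB}E_C-\chi_{AB}n-\underline\chi_{AB}\ell .
\end{aligned} \tag{2.7}$$

In particular, the lines of constant $v,x^A$ are null geodesics of every metric (2.4).

We need three Ricci components:

$$R_{\ell\ell}=-\vartheta'-\chi_A{}^B\chi_B{}^A, \tag{2.8a}$$

$$R_{\ell A}=\eta_A'+\vartheta\eta_A-(\sigma'_{AB}+2F_{AB})\eta^B+\hat\nabla_B\chi_A{}^B-E_A\vartheta, \tag{2.8b}$$

$$\tfrac12\sigma^{AB}R_{AB}=\tfrac12\hat R-\mu^{-1}(\mu\underline\vartheta)'-\tfrac12F^{AB}\underline F_{AB}+\hat\nabla_A\eta^A-\eta_A\eta^A. \tag{2.8c}$$

The first two come from inserting (2.7) into

$$R(X,\ell)=\nabla_b(X^a\nabla_a\ell^b)-\nabla_bX^a\nabla_a\ell^b-X\vartheta.$$

For the third, $\sigma^{AB}R_{AB}$ is the first of the following traces plus twice the second:

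$$\begin{aligned}
\sigma^{AB}dx^C\big(R(E_C,E_A)E_B\big)&=\hat R-2\vartheta\underline\vartheta+2\chi_{AB}\underline\chi^{BA}-F^{AB}\underline F_{AB},\\
\sigma^{AB}g\big(R(\ell,E_A)E_B,n\big)&=-\underline\vartheta'-\chi_{AB}\underline\chi^{BA}+\hat\nabla_A\eta^A-\eta_A\eta^A.
\end{aligned}$$

Write $\mathcal F(\ell,n)=\mathcal E$, $\mathcal F(E_A,E_B)=\mu\mathcal B\epsilon_{AB}$ and $\mathcal F(\ell,E_A)=\varphi_A$. With a suitable orientation,

$$\mathcal Z_{\ell n}=\mathcal E-i\mathcal B,\qquad \mathcal Z_{AB}=i\mu\epsilon_{AB}\mathcal Z_{\ell n},\qquad \mathcal Z_{\ell A}=\varphi_A+iJ_A{}^B\varphi_B.$$

Einstein's equations set the three components (2.8) equal to

$$2\varphi_A\varphi^A,\qquad -2\mathcal E\varphi_A+2\mathcal BJ_A{}^B\varphi_B,\qquad \mathcal E^2+\mathcal B^2, \tag{2.9}$$

respectively. In the background, $\varphi_A=0$ and $\mathcal Z_{\ell n}=Q/z^2$.

### 2.2 Boundary conditions

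The background has Bondi coordinates at past null infinity (see e.g. [20]). They differ from the coordinates above by $v$-independent amounts:

$$\tilde v=v+\frac{\alpha^A\alpha_A}{2r}+O(r^{-2}),\qquad \tilde x^A=x^A-\frac{\alpha^A}{r}+O(r^{-2}),\qquad \tilde r=r+O(r^{-1}). \tag{2.10}$$

Let $(h,\delta\mathcal F)$ be a smooth solution of the linearised equations for $r\ge r_+$ and $v$ in an open interval. We assume the standard Bondi fall-off. In the coordinates (2.10), at large $r$,

$$\begin{gathered}
h_{\tilde r\tilde r}=h_{\tilde rA}=0,\qquad h_{\tilde v\tilde r}=O(r^{-3}),\qquad h_{\tilde v\tilde v}=\frac{2\delta m_b}{r}+O(r^{-2}),\\
h_{\tilde vA}=-\tfrac12D^BC_{AB}+O(r^{-1}),\qquad h_{AB}=rC_{AB}+O(1),\\
\delta\mathcal F_{\tilde v\tilde r},\ \delta\mathcal F_{\tilde rA}=O(r^{-2}),\qquad \delta\mathcal F_{\tilde vA},\ \delta\mathcal F_{AB}=O(1).
\end{gathered} \tag{2.11}$$

Here $\delta m_b(v,x)$ is the perturbed Bondi mass aspect and $C_{AB}(v,x)$ is the trace-free shear. Remainders keep their order under $\partial_v$, $D_A$ and $r\partial_r$. The news $\dot C_{AB}$ need not vanish.

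We now pass to the radiation gauge $h(\ell,\cdot)=0$ [21], in which the perturbed metric has the form (2.4). For $\zeta=\zeta_0\partial_v+\zeta_1\ell+Z^AE_A$ one has

$$(\mathcal L_\zeta g)(\ell,\cdot)=d\zeta_0+\iota_\zeta F+g(\zeta',\cdot).$$

The gauge condition on $h+\mathcal L_\zeta g$ is therefore the triangular system

$$\begin{aligned}
2\zeta_0'&=-h(\ell,\ell),\\
\bar z^2(zZ/\bar z)'&=-E\zeta_0-h(\ell,m^AE_A),\\
\zeta_1'&=V\zeta_0'-\dot\zeta_0-h(\ell,\partial_v).
\end{aligned} \tag{2.12}$$

Abbreviate $C_{\alpha\alpha}=C_{AB}\alpha^A\alpha^B$. By (2.10) and (2.11), the leading terms of $h(\ell,\ell)$, $h(\ell,E_A)$ and $h(\ell,\partial_v)$ are $C_{\alpha\alpha}/r^3$, $C_{AB}\alpha^B/r$ and $-\alpha^AD^BC_{AB}/2r^2$. So (2.12) has a unique decaying solution, smooth for all $r\ge r_+$, with leading terms

$$\zeta_0\simeq\frac{C_{\alpha\alpha}}{4r^2},\qquad Z_A\simeq\frac{C_{AB}\alpha^B}{2r^2},\qquad \zeta_1\simeq\frac{\dot C_{\alpha\alpha}-2\alpha^AD^BC_{AB}}{4r}.$$

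The gauge is thus completely fixed by the Bondi frame. Geometrically, each point is labelled by the light ray of the perturbed spacetime which reaches it, after leaving infinity in the principal null direction of the background. This labelling is our map between the celestial sphere and the horizon. It is a diffeomorphism in the background, and so remains one in perturbation theory.

In this gauge $\delta\mu=O(1)$. The linearisation of (2.8a) is

$$\Sigma\,\delta\mu''-2r\,\delta\mu'+2\,\delta\mu=0,$$

with solutions $r$ and $r^2-p^2$. Hence $\delta\mu=0$ everywhere. The perturbation is then described by $\delta V$, $\varphi_A$ and

$$w_A=\delta W_A,\qquad c_{AB}=\delta\sigma_{AB}/\Sigma\ \ (\text{trace-free}),\qquad e=z^2\,\delta\mathcal Z_{\ell n}.$$

At leading order the gauge transformation shifts $\delta V$ by $-2\dot\zeta_1$ and $w_A$ by $r^2\dot Z_A$. Writing $U_A=D^BC_{AB}-\alpha^B\dot C_{AB}$, we find as $r\to\infty$

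$$\begin{gathered}
r\,\delta V\to-2\delta m_b+\alpha^AD^B\dot C_{AB}-\tfrac12\ddot C_{\alpha\alpha},\\
w_A\to-\tfrac12U_A,\qquad rc_{AB}\to C_{AB},\qquad \varphi=O(r^{-2}),\qquad e=O(1).
\end{gathered} \tag{2.13}$$

### 2.3 The linearised equations

The equations simplify greatly in terms of

$$Y=w'+2bw+\beta,\qquad b=\frac1z-\frac1{\bar z},\qquad \beta=\frac{\bar E(zc)}{2z}. \tag{2.14}$$

This combination was suggested by the form of the Hertz potential solutions of [22].

To linearise (2.8b), let $\hat\chi$ be the symmetric trace-free part of $\chi$. Since $\hat\nabla J=0$,

$$\hat\nabla_B\chi_A{}^B-E_A\vartheta=\hat\nabla_B\hat\chi_A{}^B-\tfrac12E_A\vartheta-J_A{}^BE_B(p/\mu).$$

In the background $\eta=\hat\chi=0$. The variations are $\delta E_A=-w_A\ell$, $\delta\hat\chi_A{}^B=\frac12c'_A{}^B$ and $\delta J_A{}^B=-\epsilon_{AC}c^{CB}$. Contracting with $m^A$ and using (2.3):

- the $\eta$ terms give $\frac12w''+bw'$;
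- the $\hat\chi$ term gives $\bar E(zc')/4z$;
- the last two terms give $-w/z^2+\bar\alpha c/2z^2$.

Their sum is

$$m^A\delta R_{\ell A}=\tfrac12\Big(w''+2bw'-\frac{2w}{z^2}+\beta'\Big)=\tfrac12Y'-\frac{w}{\bar z^2}.$$

Next consider $\Sigma$ times the variation of (2.8c). For $\sigma_{AB}=\mu\gamma_{AB}$ one has $\frac12\hat R=\mu^{-1}(1-\frac12\gamma^{AB}E_AE_B\log\mu)$, with the $E_A$ understood covariantly on the sphere. This gives the dependence of $\hat R$ on $w$. The Palatini identity gives its dependence on $c$, namely $\delta\hat R=\hat\nabla^A\hat\nabla^B\delta\sigma_{AB}$. The four non-vanishing contributions are, in order,

$$\operatorname{Re}\Big[\tfrac12\bar E\beta+\frac r\Sigma\bar Ew+\frac{2\bar\alpha w}{z^2}\Big],\quad -(r\,\delta V)',\quad \frac{2p}{\Sigma}\big(\operatorname{Im}\bar Ew+p\,\delta V\big),\quad \tfrac12\operatorname{Re}\bar Ew'.$$

They are combined using $\bar Eb=2\bar\alpha/z^2$ and $b=-2ip/\Sigma$.

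Finally, $d\mathcal Z(\ell,E_A,E_B)=0$ linearises to $(\Sigma\,\delta\mathcal Z_{\ell n})'-2ip\,\delta\mathcal Z_{\ell n}=-\bar E\varphi$. With the sources (2.9), and writing $y=\bar EY$, we have obtained

$$w=\tfrac12\bar z^2Y'+2Q\varphi, \tag{2.15a}$$

$$\Big(\frac{\Sigma\,\delta V}{r}\Big)'=\operatorname{Re}\Big[\frac{\Sigma y}{2r^2}+\frac{\bar Ew}{r}-\frac{2Qe}{r^2}\Big], \tag{2.15b}$$

$$e'=-\frac z{\bar z}\bar E\varphi. \tag{2.15c}$$

### 2.4 The conserved charge density

Let $X$ be a background Killing vector, held fixed under $\delta$. Put $K_X=dX^\flat$ and $\Theta^a=\nabla_bh^{ab}-\nabla^ah^b{}_b$, and let $d\Lambda_X=\iota_X\mathcal Z$ in the background. Define

$$T_X^{ab}=-\frac{\delta(\sqrt{-g}K_X^{ab})}{\sqrt{-g}}+2X^{[a}\Theta^{b]}+4\operatorname{Re}\Big[\bar\Lambda_X\frac{\delta(\sqrt{-g}\mathcal Z^{ab})}{\sqrt{-g}}\Big]. \tag{2.16}$$

This is $16\pi$ times the dual of the Abbott–Deser–Iyer–Wald form [2,23] used in [3]. We have added an exact form so that only field strengths appear.

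On any linearised solution, in any gauge, $\nabla_bT_X^{ab}=0$. Indeed, the first two terms have divergence

$$-\frac{2}{\sqrt{-g}}\,\delta(\sqrt{-g}R^a{}_b)X^b+X^ah^{bc}R_{bc},$$

and by (2.1) the third has the opposite divergence.

For $k=\partial_v$ and $\psi=\partial_\phi$ we take

$$\Lambda_k=\frac Qz,\qquad \Lambda_\psi=Q\Big(i\cos\theta-\frac{a\sin^2\theta}{z}\Big).$$

## 3 Localisation of soft charges

The charge density on a sphere of constant $v,r$ is $\Sigma T_k^{vr}/16\pi$. It changes with $r$ because charge flows across the light rays. We will show that the gravitational part of this flow can be integrated in closed form.

### 3.1 A conserved mass aspect

Since $\bar E$ commutes with both $\partial_r$ and $\bar z$, equation (2.15a) gives

$$\bar Ew=\tfrac12\bar z^2y'+2Q\bar E\varphi. \tag{3.1}$$

Substitute this into (2.15b), and note that $(\bar z^2/r)'=\Sigma/r^2$. The terms in $y$ form a total derivative:

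$$\Big(\frac{\Sigma\,\delta V}{r}\Big)'=\operatorname{Re}\Big[\Big(\frac{\bar z^2y}{2r}\Big)'+\frac{2Q}{r}\bar E\varphi-\frac{2Qe}{r^2}\Big].$$

We therefore define

$$\mathfrak m=\frac1{4r}\operatorname{Re}\big(\bar z^2y+4Qe-2\Sigma\,\delta V\big). \tag{3.2}$$

Using (2.15c) and $1+z/\bar z=2r/\bar z$, we obtain

$$\mathfrak m'=-2Q\operatorname{Re}\big(\bar E\varphi/\bar z\big). \tag{3.3}$$

*On Kerr, the local quantity $\mathfrak m$ is thus constant along every ray, for every linearised solution.* For $a=Q=0$ this is the known light cone conservation law of [11–13].

Twisting rays require a second identity. Define

$$N=\frac1\Sigma\Big[2p\,\mathfrak m+\tfrac12\operatorname{Im}(\bar z^2y)-2Q\operatorname{Im}e\Big]. \tag{3.4}$$

Differentiating with the help of (3.3), (2.15c) and $(\bar z/z)'=2ip/z^2$ gives

$$N'=\frac p{\Sigma^2}\big[\operatorname{Re}(\bar z^2y)-4r\mathfrak m\big]+\frac{4Qr}{\Sigma^2}\operatorname{Im}e+\frac1\Sigma\operatorname{Im}\Big[\tfrac12\bar z^2y'+2Q\frac{z-2ip}{\bar z}\bar E\varphi\Big].$$

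By (3.2), the first bracket is $2\Sigma\,\delta V-4Q\operatorname{Re}e$. Since $z-2ip=\bar z$, the last bracket is $\bar Ew$. Hence

$$N'=\frac{2p\,\delta V+\operatorname{Im}\bar Ew}{\Sigma}+4Q\operatorname{Im}\frac{e}{z^2\bar z}. \tag{3.5}$$

### 3.2 Supertranslation charge

We now evaluate $T_k$. An upper index $\omega$ or $\underline\omega$ will denote contraction with that 1-form. For any metric (2.4), $k^\flat=dr+W_Adx^A-V\omega$, and so

$$\begin{aligned}
K_k^{\omega\underline\omega}&=-V',&K_k^{\omega A}&=\sigma^{AB}W_B',\\
K_k^{\underline\omega A}&=\sigma^{AB}(E_BV+nW_B),&K_k^{AB}&=\mu^{-2}\epsilon^{AB}(2pV+\epsilon^{CD}E_CW_D).
\end{aligned} \tag{3.6}$$

The perturbation $h=-\delta V\omega^2+2\omega\,w_Adx^A+\Sigma c_{AB}dx^Adx^B$ is traceless. Its divergence, from (2.7), is

$$\Theta^\omega=0,\qquad \Sigma\Theta^{\underline\omega}=\operatorname{Re}\bar Ew-(\Sigma\,\delta V)',\qquad \Sigma\,m_A\Theta^A=w'+\frac{2w}z+\beta=Y+\frac{2w}{\bar z}. \tag{3.7}$$

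The Maxwell term of (2.16) contributes $4Q\varphi/\bar z$ to $\Sigma\,m_AT_k^{\omega A}$. It contributes $-4Q\epsilon^{AB}\operatorname{Im}(e/z^2\bar z)$ to $\Sigma T_k^{AB}$. Adding the pieces, and applying (2.15a) and (3.5), we find

$$\begin{aligned}
\Sigma\,m_AT_k^{\omega A}&=-w'+Y+\frac{2w+4Q\varphi}{\bar z}=(\bar zY-w)'+\frac{8Q\varphi}{\bar z},\\
\Sigma T_k^{AB}&=-\epsilon^{AB}N'.
\end{aligned} \tag{3.8}$$

These are all the components of the flow across the rays.

Define real vector fields $L^A$ and $P^A$ on the sphere by their $m$ components,

$$L=\bar zY-w-N\,\eth p,\qquad P=\frac{8Q\varphi}{\bar z}. \tag{3.9}$$

Since $dv=\omega-\alpha_Adx^A$, we have $T^{vA}=T^{\omega A}-\alpha_BT^{BA}$, and (3.8) says that $\Sigma T_k^{vA}=\partial_rL^A+P^A$. The equation $\nabla_bT_k^{vb}=0$ therefore becomes

$$\partial_r\big(\Sigma T_k^{vr}+D_AL^A\big)=-D_AP^A. \tag{3.10}$$

It remains to evaluate the bracket at infinity. Using $dr=\underline\omega-W_Adx^A+\frac12V\omega$ in (3.6) and (3.7), together with (2.13), gives

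$$\begin{aligned}
\Sigma\,\delta K_k^{vr}&=-\Sigma\,\delta V'+\alpha^A\dot w_A+O(r^{-1}),\\
\Sigma\Theta^r&=-(\Sigma\,\delta V)'+D^Aw_A-\alpha^A\dot w_A+O(r^{-1}).
\end{aligned}$$

The Maxwell term is $O(r^{-1})$. So

$$\Sigma T_k^{vr}=-2r\,\delta V+D^Aw_A-2\alpha^A\dot w_A+O(r^{-1}).$$

Also $rY\to U$ and $N=O(r^{-1})$, so that $L_A\to\frac32U_A$. Now insert the limits (2.13). The $\ddot C_{\alpha\alpha}$ terms cancel, and $\alpha^AD^B\dot C_{AB}$ is a divergence because $\alpha^A$ is Killing. The result is

$$\Sigma T_k^{vr}+D_AL^A\ \to\ 4\delta m_b+\mathcal C,\qquad \mathcal C=D^A\big(D^BC_{AB}-2\alpha^B\dot C_{AB}\big). \tag{3.11}$$

Let $\delta M[f]=\frac1{4\pi}\oint f\,\delta m_b$ be the linearised supertranslation charge, with integrals taken over the unit sphere. Integrating (3.10) along the rays gives our localisation.

*For every smooth $f(x)$ and every $r_0\ge r_+$,*

$$16\pi\,\delta M[f]+\oint f\mathcal C=\oint\big[f\,\Sigma T_k^{vr}-L^AD_Af\big]_{r=r_0}+\oint D_Af\int_{r_0}^\infty P^Adr. \tag{3.12}$$

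The left side is built from data at infinity. When $Q=0$, the right side involves only the perturbation and finitely many of its derivatives at radius $r_0$. The extra term for $Q\ne0$ is bilinear in the Coulomb field and the transverse Maxwell field, so it is a Poynting flux across the rays.

## 4 Thermodynamics of soft hair

The horizon is generated by $\xi=k+\Omega\psi$ and has surface gravity $\kappa$, where

$$\Omega=\frac a{r_+^2+a^2},\qquad \kappa=\frac{r_+-M}{r_+^2+a^2},\qquad \Lambda_\xi\big|_{r_+}=\Phi=\frac{Qr_+}{r_+^2+a^2}.$$

All densities below are taken per unit solid angle, using the labelling by light rays. The area density is $\mathsf a$, equal to $r_+^2+a^2$ in the background.

### 4.1 Smarr's formula

We begin by showing why the flux lines of [3] have to be replaced. For Kerr, they are those of the Komar form of $\xi$. Its density on the bifurcation surface is $\kappa\mathsf a/8\pi$, which is positive for $|a|<M$. At infinity, the Komar mass and angular momentum densities combine to give

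$$\frac M{8\pi}\big(1-3a\Omega\sin^2\theta\big). \tag{4.1}$$

This is negative near the equator exactly when $r_+^2<2a^2$, that is, when

$$|a|/M>\tfrac{2\sqrt2}{3}\approx0.943.$$

Flux is constant along a flux tube, so a tube starting in this belt cannot end on the horizon. The map on which both the Smarr formula and the first law of [3] are based is then undefined there.

Light rays meet no such obstruction. For Kerr, (3.6) gives $\Sigma K_k^{vA}=\partial_r(MD^A\log\Sigma)$. So $\Sigma K_k^{vr}+MD^2\log\Sigma$ is independent of $r$, and it equals $-2M$ at infinity. On the horizon $\Sigma K_\xi^{vr}=-2\kappa\mathsf a$. With the Komar density $\mathsf j=\Sigma K_\psi^{vr}/16\pi$, we obtain for all $|a|\le M$

$$\frac M{4\pi}=\frac{\kappa\,\mathsf a}{4\pi}+2\Omega\,\mathsf j-\frac M{8\pi}D^2\log\Sigma\,\Big|_{r_+}. \tag{4.2}$$

### 4.2 The first law

Fix $v$, and let $S$ be the surface $r=r_++\rho(x)$, where $\rho$ is any smooth first order displacement. For example, $S$ may be the cut of the perturbed event horizon.

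Put $\zeta=\rho\,\ell$, with $\rho$ independent of $v$ and $r$. In the perturbation

$$(h^\rho,\delta\mathcal F^\rho)=(h+\mathcal L_\zeta g,\ \delta\mathcal F+\mathcal L_\zeta\mathcal F),$$

the surface $S$ lies at $r=r_+$. We first evaluate (2.16) on this perturbation, calling the result $T^\rho$, and then compare it with $T$.

Let $s_{ab}$ be the induced metric on $S$. Let $\underline\xi$ be the second null normal, with $\xi\cdot\underline\xi=1$ and expansion $\underline\vartheta_S$. On $S$,

$$\nabla_a\xi_b=2\kappa\,\underline\xi_{[a}\xi_{b]}+2\varpi_{[a}\xi_{b]},$$

where $\varpi$ is tangent to $S$. Define $u_A=h^\rho(\xi,\partial_A)$.

Contract the gravitational part of $T^{\rho\,ab}_\xi$ with $\underline\xi_a\xi_b$, and use $g^{ab}=s^{ab}+2\xi^{(a}\underline\xi^{b)}$. The derivatives of the normal components of $h^\rho$ cancel, leaving

$$s^{ab}\xi^c(\nabla_ah^\rho_{bc}-\nabla_ch^\rho_{ab})+\kappa s^{ab}h^\rho_{ab}-\varpi^Au_A.$$

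The background horizon has no expansion or shear. The perturbed outgoing expansion of $S$, and the divergence of $u$ on $S$, are therefore

$$\begin{aligned}
\delta\vartheta_\xi&=-s^{ab}\xi^c\big(\nabla_ah^\rho_{bc}-\tfrac12\nabla_ch^\rho_{ab}\big)+\tfrac12\underline\vartheta_S\,h^\rho(\xi,\xi),\\
\operatorname{div}_Su&=s^{ab}\xi^c\nabla_ah^\rho_{bc}+\varpi^Au_A-\underline\vartheta_S\,h^\rho(\xi,\xi).
\end{aligned}$$

The contraction thus equals $2\kappa\,\delta\mathsf a/\mathsf a-2\delta\vartheta_\xi-\operatorname{div}_Su$.

Let $\mathsf q$ be the electric flux density through $S$, divided by $4\pi$. Define the angular momentum density by $\delta\mathsf j=-\Sigma T^{\rho\,vr}_\psi/16\pi$. This integrates to $\delta J$, and for $Q=0$ it is the variation of the Komar density. Since $\Sigma T^{vr}=\mathsf a\,\underline\xi_a\xi_bT^{ab}$ on $S$, and $k=\xi-\Omega\psi$, we have

$$\Sigma T_k^{\rho\,vr}=2(\kappa\,\delta\mathsf a-\mathsf a\,\delta\vartheta_\xi)+16\pi(\Omega\,\delta\mathsf j+\Phi\,\delta\mathsf q)-D_A(\mathsf a\,s^{AB}u_B). \tag{4.3}$$

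To compare $T^\rho_k$ with $T_k$, we use the following identity for a bivector $B$:

$$\frac{\mathcal L_\zeta(\sqrt{-g}B^{ab})}{\sqrt{-g}}=\nabla_c(3\zeta^{[a}B^{bc]})-2\zeta^{[a}\nabla_cB^{b]c}.$$

We also have $[k,\zeta]=0$, $\nabla_bK_k^{ab}=2R^a{}_bk^b$ and $\Theta^a[\mathcal L_\zeta g]=2R^a{}_b\zeta^b-\nabla_bK_\zeta^{ab}$. On substituting these in (2.16), the terms which are not divergences cancel by the algebraic identity

$$\operatorname{Re}(\mathcal Z_{ab}\bar{\mathcal Z}_{cd})=g_{c[a}R_{b]d}-g_{d[a}R_{b]c}.$$

What remains is $T_k^{\rho\,ab}-T_k^{ab}=\nabla_cH^{abc}$, with

$$H^{abc}=-3\zeta^{[a}K_k^{bc]}-3k^{[a}K_\zeta^{bc]}+12\operatorname{Re}\big(\bar\Lambda_k\zeta^{[a}\mathcal Z^{bc]}\big).$$

The background components needed are

$$\Sigma K_k^{vA}=(V-1)D^A\log\Sigma,\qquad \Sigma K_\zeta^{rA}=-\frac{D^A(\Sigma\rho)}{\Sigma},\qquad \Sigma\mathcal Z^{vA}=\frac{iQ}{z^2}D^Ap.$$

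Therefore

$$\Sigma T_k^{\rho\,vr}-\Sigma T_k^{vr}=D_A\Big[D^A\rho+\rho\Big(V-\frac{2Q^2}\Sigma\Big)D^A\log\Sigma\Big]. \tag{4.4}$$

Integrating (3.10) from $r_+$ to infinity, and using (3.11), (4.3) and (4.4), gives the main result.

*Every linearised perturbation of a Kerr–Newman black hole with the fall-off (2.11) obeys, at each advanced time and each angle,*

$$\boxed{\ \frac{\delta m_b}{4\pi}+\frac{\mathcal C}{16\pi}=\frac{\kappa\,\delta\mathsf a-\mathsf a\,\delta\vartheta_\xi}{8\pi}+\Omega\,\delta\mathsf j+\Phi\,\delta\mathsf q+\frac{D_A\mathcal J^A}{16\pi}\ } \tag{4.5}$$

*where $\mathcal C$ is given by (3.11), and the heat current is*

$$\mathcal J^A=\Big[L^A-D^A\rho-\rho\Big(V-\frac{2Q^2}\Sigma\Big)D^A\log\Sigma-\mathsf a\,s^{AB}u_B\Big]_{r_+}-\int_{r_+}^\infty P^Adr. \tag{4.6}$$

For $\kappa>0$, the first term on the right of (4.5) is $\kappa/2\pi$ times $\frac14(\delta\mathsf a-\mathsf a\,\delta\vartheta_\xi/\kappa)$. On the event horizon this is the density of the dynamical entropy of [8–10]. Integrating (4.5) over the sphere removes $\mathcal C$ and $\mathcal J$, and returns the first law of [9,10]. The derivation never divides by $\kappa$, so (4.5) also holds at extremality.

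### 4.3 Examples

For Schwarzschild, $L_A=r(w_A'+D^Bc_{AB})-w_A$ and $u_A=w_A+D_A\rho$. The perturbed Hájíček form of $S$, with $\ell$ as transverse normal, is $\varpi_A=(w_A+D_A\rho)/r-\frac12w_A'$. So for any perturbation

$$\mathcal J_A=r_+\big(D^Bc_{AB}-2\varpi_A\big).$$

The second term is proportional to Damour's momentum density of the horizon fluid [24]. The first measures how the light rays distort the image of the celestial sphere on the horizon.

Next, vary $M$ and $Q$ within the Kerr–Newman family at fixed $a$. Then $w=c=\varphi=0$ and $e=\delta Q$, and (3.2) gives $\mathfrak m=\delta M$. With $\rho=\delta r_+$,

$$\mathcal J_\theta=-\Big[\delta M-\frac{a^2\sin^2\theta+2Q^2}{\Sigma}\,\delta r_+\Big]\partial_\theta\log\Sigma\,\Big|_{r_+}.$$

The azimuthal component is axisymmetric and has no divergence. The Bondi mass aspect changes uniformly here, while the horizon densities do not. The meridional current accounts for the difference.

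Finally, implant soft hair with a supertranslation $f(x)$. The homogeneous version of (2.12), with $\delta\mu=0$, is solved by $\zeta_0=f$, $\zeta_1=-\frac12D^2f$ and $Z=\eth f/z$. Taking Lie derivatives of (2.5) gives $\delta V=\zeta(V)$ and

$$\begin{aligned}
c&=\frac{2\eth^2f}z,& w&=-\tfrac12\eth(D^2+2)f+\frac{2Mr-Q^2}{z^2}\,\eth f,\\
\varphi&=\frac{Q\bar z}{z^3}\,\eth f,& e&=Q\Big(\frac{D^2f}z+\frac{3\bar\alpha\,\eth f}{z^2}\Big).
\end{aligned}$$

From these,

$$Y=\frac{\eth(D^2+2)f}{\bar z}-\frac{2}{\Sigma}\Big(M-\frac{Q^2}z\Big)\eth f,\qquad 4\mathfrak m=D^2(D^2+2)f+4Q^2\operatorname{Re}\bar E\Big(\frac{\eth f}{z^2}\Big).$$

These expressions satisfy (2.15) and (3.3), which provides an independent check with both spin and charge present. The left side of (4.5) is $D^2(D^2+2)f/16\pi$. The law therefore detects every supertranslation other than the four translations.

## 5 Discussion

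We have localised the linearised supertranslation charges of a Kerr–Newman black hole along light rays, and obtained a first law at every angle with an explicit current. Compared with [3], the map to the horizon exists for all spins, and the horizon cut may be taken at any advanced time. The current is evaluated in closed form, and for Kerr it is local. Reversing $t$ and $\phi$ gives the corresponding statements for future null infinity and the past horizon.

The results have the following limits.

1. They are first order in the perturbation, as is the usual first law.
2. Locality refers to the labelling of points by light rays. That labelling depends on the metric along each ray. What (3.10) shows is that, in vacuum, the exterior enters in no other way.
3. For $Q\ne0$ the Poynting integral remains in (4.6). We do not claim that it can be removed, or that it cannot.
4. The densities $\delta\mathsf j$ and $\delta\mathsf q$ in (4.5) are those of the horizon, whereas [3] evaluates them at infinity. We have not localised the superrotation charges.

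The name "heat current" follows [3] and is an interpretation. Equation (4.5) determines only the divergence of $\mathcal J^A$, and (4.6) is the representative selected by (2.16).

Two extensions seem worth pursuing. The linearisations of (2.8) in Section 2.3 do not involve the background function $V$, which suggests that (3.3) has an analogue on other algebraically special spacetimes. Also, (2.8) is exact, so it determines the second order source of $\mathfrak m$. That source should describe, angle by angle, the energy carried by gravitational waves outside the horizon.
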